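\documentclass[amsmath,amssymb,aps,prl,onecolumn]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avs}[1]{\langle #1\rangle_\sigma}
\newcommand{\kk}{{\bm k}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Exact Real-Time Response of Bosons in Lattices with Large Coordination Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real-time response functions of the Bose-Hubbard model in its interacting equilibrium state converge to the random-phase approximation for large coordination number $z$. This holds at every temperature and wave vector, uniformly in the volume, with an error that decays as a power of $z$ and grows only polynomially in time. With a symmetry-breaking current that vanishes for $z\to\infty$, the result covers the whole phase diagram. The proof also determines the free energy per site up to $O(\ln z/z)$ and the ground-state energy per site up to $O(1/z)$. At a nondegenerate superfluid minimum the limiting spectrum has one gapless branch and a gapped amplitude mode, and at any positive temperature its sound is strictly faster than the isothermal compressibility would imply.
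\end{abstract}

\maketitle

Bosonic atoms in optical lattices realize the Bose-Hubbard (BH) model and its transition between a Mott insulator (MI) and a superfluid (SF) \cite{fisher,greiner}. Their collective excitations are accessible to Bragg spectroscopy and lattice modulation, which have revealed both a sound mode \cite{ernst} and a gapped amplitude mode \cite{higgs}. These modes have been calculated within the random-phase approximation (RPA) \cite{sheshadri,menotti}, also at finite temperature \cite{ohashi}, and with slave-boson and Gutzwiller methods \cite{huber,krutitsky}. Gra\ss, dos Santos, and Pelster \cite{grass} described both phases by one real-time Ginzburg-Landau theory, and related contour theories followed \cite{kennett}. The theory of Ref.~\cite{grass} stops at fourth order in the order parameter, rests on power counting in the inverse dimension, and disagrees at finite temperature with its imaginary-time counterpart \cite{bradlyn}. Rigorous results are scarce. The free energy is known for infinite-range hopping \cite{bru}. For large coordination number $z$, Farhat, P\'erice, and Petrat proved that the ground-state energy converges to its mean-field value, without a rate \cite{fpp2}, and the limiting functional was analyzed at zero temperature in Ref.~\cite{flpp}. They also derived the nonlinear mean-field evolution of the site-averaged density matrix for nearly pure product states, with an error bound of order $z^{-1/2}$ that grows at least exponentially in time \cite{fpp1}. A dispersion relation, however, arises from correlations of order $1/z$ and smaller, summed over the whole lattice, which such estimates do not resolve. To our knowledge, the excitation spectra have therefore not been derived with a controlled error in this limit.

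In this Letter we give such a derivation. Our main result, Eq.~(\ref{main}), bounds the difference between the response of the exact Gibbs or ground state and the RPA, to all orders in the condensate amplitude and without an occupation cutoff. The RPA formula is known; what is new is the proof that the BH model obeys it. We first show that the equilibrium state is locally close to a product state. This step adapts entropy decompositions \cite{poulin}, conditioning on measured sites \cite{brandao}, and the chain rule in random order \cite{radha}, and it extends Ref.~\cite{fpp2} to all temperatures with an explicit rate. We then evolve fluctuation operators \cite{fluct} in the double-commutator form familiar from the equation-of-motion method \cite{rowe}. This form is local and is conserved by the exact dynamics, so errors accumulate only polynomially.

We set $\hbar=k_{\rm B}=1$ and consider on a periodic lattice of $V$ sites
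\begin{equation}
H=\sum_x h^0_x-J\sum_{x,y}w_{xy}a_x^\dagger a_y,\qquad
h^0=\frac U2 n(n-1)-\mu n-j(a+a^\dagger).
\end{equation}
Here $n=a^\dagger a$, $U,J>0$, $\mu$ is real, and the current $0\le j\le1$ breaks the $U(1)$ symmetry. The matrix $w$ is symmetric and translation invariant, with
\begin{equation}
w_{xx}=0,\qquad 0\le w_{xy}\le 1/z,\qquad \sum_y w_{xy}=1,\qquad z\ge2,
\end{equation}
and has eigenvalues $\gamma_\kk\in[-1,1]$. Nearest-neighbor hopping of amplitude $J/z$ in $D$ dimensions has $z=2D$ and $\gamma_\kk=D^{-1}\sum_i\cos k_i$. Long-range hopping in fixed dimension is included as well. Brackets $\av{\cdot}$ refer to the Gibbs state $\rho$ of $H$ at temperature $T$, and at $T=0$ to the uniform mixture of ground states. In finite volume $H$ is a lower-order perturbation of the interaction, so all traces and entropies below are finite. Constants $C,c>0$ may depend on $U,J,\mu,T$ and on the observables, but never on $V,w,z,j,\kk$, or time.

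In place of a quartic Landau polynomial we use the full single-site potential
\begin{equation}
\Omega(\phi)=f(\phi)+J|\phi|^2,\qquad f(\phi)=-T\ln\Tr e^{-h_\phi/T},\qquad h_\phi=h^0-J(\phi a^\dagger+\phi^*a),
\end{equation}
where $f$ is the lowest eigenvalue at $T=0$. The function $f$ is concave, depends only on $|J\phi+j|$, and obeys $f\ge-C(1+|\phi|^{4/3})$. Hence $\Omega$ has a global minimizer $\Psi$ with $0\le\Psi\le C$. We write $h=h_\Psi$, denote its Gibbs state by $\sigma$, and use $\avs{\cdot}$ for averages in $\sigma$ and its tensor powers. Stationarity gives $\avs{b}=0$ for $b=a-\Psi$. For $J\Psi+j>0$, $h$ is a tridiagonal matrix with nonzero off-diagonal entries and has simple spectrum. For $\Psi=j=T=0$ its ground state is still simple, since a degeneracy would give $f$ a cusp that excludes a minimum. By compactness, the gap $\Delta$ of $h$ at $T=0$ is thus at least $c$. Finally, let $\lambda\in[0,1/2]$ be any number such that
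\begin{equation}\label{margin}
\Omega(\phi)-\Omega(\Psi)\ge\lambda J|\phi-\Psi|^2\quad\text{for all complex }\phi .
\end{equation}
The choice $\lambda=0$ is always allowed, and we show below that $\lambda=cj$ is allowed for small $j$. Our small parameters are
\begin{equation}
\epsilon=\frac{3+\ln z}{z}\quad(T>0),\qquad \epsilon=\frac3z\quad(T=0),\qquad \delta=\sqrt{\epsilon/\lambda}.
\end{equation}

We begin by bounding the occupation numbers. In the eigenbasis of $H$, the inequality $u\ge1-e^{-u}$ gives the standard estimate $\av{Y^\dagger[H,Y]}\ge-T\av{[Y,Y^\dagger]}$. We apply it to $Y=a_x^p$, for which
\begin{equation}
[H,a_x^p]=-p\Big[Un_x+\frac U2(p-1)-\mu\Big]a_x^p+p\Big(j+J\sum_yw_{xy}a_y\Big)a_x^{p-1}.
\end{equation}
H\"older's inequality and translation invariance yield $|\av{a_x^{\dagger p}a_x^{p-1}a_y}|\le\av{n^p}$. With $M_p=\av{(n+1)^p}$ we obtain $\av{a^{\dagger\,p+1}a^{p+1}}\le C_pM_p$, and therefore $M_{p+1}\le C_pM_p$ for $p\ge1$. Since $M_1^2\le M_2$, this implies
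\begin{equation}\label{moments}
M_p\le C_p\quad\text{for all }p,\qquad \nu\equiv\av{b_x^\dagger b_x}\le C.
\end{equation}

Next we compare $\rho$ with $\sigma^{\otimes V}$. With $K=\sum_xh_x$ we have $H=K-J\,b^\dagger wb+VJ\Psi^2$. The exact free energy $F$ thus satisfies
\begin{equation}\label{split}
\frac FV=\Omega(\Psi)+\cE-JW\le\Omega(\Psi),\qquad
\cE=\frac{\av K-TS(\rho)}V-f(\Psi)\ge0,\qquad W=\frac{\av{b^\dagger wb}}V,
\end{equation}
where $S$ is the entropy and the upper bound comes from the trial state $\sigma^{\otimes V}$. For a state $\tau$ of one site let $e(\tau)=\Tr\tau h-TS(\tau)-f(\Psi)$. The Gibbs variational principle for $h_{\Psi+\xi}$ reads
\[
e(\tau)-2J\,{\rm Re}(\xi^*\Tr\tau b)\ge\Omega(\Psi+\xi)-\Omega(\Psi)-J|\xi|^2 .
\]
Inserting Eq.~(\ref{margin}) and $\xi=\zeta/(1-\lambda)$ gives, for every complex $\zeta$,
\begin{equation}\label{site}
(1-\lambda)\,e(\tau)\ge J\left[2\,{\rm Re}(\zeta^*\Tr\tau b)-|\zeta|^2\right].
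\end{equation}

We will take for $\zeta$ the measured value of a field produced by the other sites. The naive choice $\sum_yw_{xy}b_y$ fails because $w$ has negative eigenvalues. Instead we use $\bar v=(w+w^2)/2$, which obeys
\begin{equation}
2\bar v-\bar v^2-w=\tfrac14(1-w)\,w^2\,(3+w)\ge0 .
\end{equation}
Let $v=\bar v-d$ be this matrix without its diagonal $d\le1/(2z)$. Its entries lie in $[0,1/z]$, so $\sum_yv_{xy}^2\le1/z$. From $2v-v^2=2\bar v-\bar v^2-2d(1-\bar v)-d^2$ and $1-\bar v\le9/8$ we get
\begin{equation}\label{Q}
W-\frac{5\nu}{4z}\le Q\equiv\frac{\av{b^\dagger(2v-v^2)b}}V\le\nu .
\end{equation}

Now we assign to the sites independent random numbers $u_x$, uniform in $[0,1]$, and set $P_x=\{y:u_y<u_x\}$. The chain rule states $S(\rho)=\sum_xS(x|P_x)$. For each $x$ with $u_x\ge1/z$ separately, consider the coherent-state measurement of the single mode
\begin{equation}
\Phi_x=\frac1{u_x}\sum_{y\in P_x}v_{xy}b_y .
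\end{equation}
The first two moments $\zeta$ and $|\zeta|^2$ of this measurement are represented by the operators $\Phi_x$ and $\Phi_x\Phi_x^\dagger$. If $u_x<1/z$, or if the sum vanishes, we set $\Phi_x=\zeta=0$. Let $\tau_\zeta$ be the state of site $x$ conditioned on the outcome. A measurement on $P_x$ cannot decrease the conditional entropy \cite{ssa}, so $S(x|P_x)$ is at most the mean of $S(\tau_\zeta)$. Applying Eq.~(\ref{site}) to each $\tau_\zeta$ yields
\begin{equation}\label{measured}
(1-\lambda)V\cE\ge J\sum_x\av{\Phi_x^\dagger b_x+b_x^\dagger\Phi_x-\Phi_x\Phi_x^\dagger}.
\end{equation}
At fixed $u_x=u\ge1/z$, averaging over the other random numbers replaces $\Phi_x$ by $(vb)_x$ and $\Phi_x\Phi_x^\dagger$ by
\[
(vb)_x^\dagger(vb)_x+\frac1u\sum_yv_{xy}^2\left[(1-u)b_y^\dagger b_y+1\right].
\]
We integrate over $u$ from $1/z$ to $1$ and use Eq.~(\ref{Q}):
\begin{equation}\label{lower}
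(1-\lambda)\cE\ge J\Big[\Big(1-\frac1z\Big)Q-(\nu+1)\frac{\ln z}z\Big]\ge JW-J(\nu+1)\epsilon .
\end{equation}
At $T=0$ no ordering is needed. We then take $\Phi_x=(vb)_x$ in Eq.~(\ref{measured}), which replaces the middle expression by $J(Q-1/z)$. Combining Eqs.~(\ref{split}) and (\ref{lower}), we arrive at
\begin{equation}\label{static}
\Omega(\Psi)-J(\nu+1)\epsilon\le\frac FV\le\Omega(\Psi),\qquad \lambda\cE\le J(\nu+1)\epsilon .
\end{equation}

From now on let $\lambda>0$. The second bound then controls the state $\rho_M$ of any small set $M$ of sites. For $T>0$ let $I(M)$ be the relative entropy of $\rho_M$ with respect to $\sigma_M=\sigma^{\otimes M}$. For the whole lattice it equals $V\cE/T$. By strong subadditivity \cite{ssa}, the increment $I(M\cup\{x\})-I(M)$ increases with $M\not\ni x$. Hence $I(M)\le\sum_{x\in M}I_x$, where the $I_x$ are the increments along a fixed ordering of the whole lattice. Averaging over the translates of $M$ gives $I(M)\le|M|\cE/T$. Moreover, $\|\sqrt{\rho_M}-\sqrt{\sigma_M}\|_2^2\le I(M)$ in the Hilbert-Schmidt norm \cite{carlen}. At $T=0$ the state $\sigma_M$ is pure and $\sqrt{\rho_M}\ge\rho_M$, so the same squared norm is at most $2(1-\Tr\rho_M\sigma_M)\le2|M|\cE/\Delta$. We write $\rho_M-\sigma_M=\sqrt{\rho_M}(\sqrt{\rho_M}-\sqrt{\sigma_M})+(\sqrt{\rho_M}-\sqrt{\sigma_M})\sqrt{\sigma_M}$ and apply the Schwarz inequality. For every operator $Y$ on at most four sites, bounded or not, this gives
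\begin{equation}\label{local}
|\av Y-\avs Y|\le C\delta\left(\av{Y^\dagger Y}^{1/2}+\avs{YY^\dagger}^{1/2}\right).
\end{equation}

We now turn to real time. For single-site operators $A,B$ we set $A_\kk=V^{-1/2}\sum_xe^{-i\kk\cdot x}A_x$ and define the response function
\begin{equation}
\chi_{AB}(\kk,t)=i\av{[{\cal U}_tA_\kk,(B_\kk)^\dagger]},\qquad {\cal U}_tY=e^{iHt}Ye^{-iHt}.
\end{equation}
Its time derivative is $(B_\kk,{\cal U}_tA_\kk)$, where
\begin{equation}
(Y,Z)\equiv\av{[Y^\dagger,[H,Z]]}=\sum_{\alpha,\beta}(\rho_\beta-\rho_\alpha)(H_\alpha-H_\beta)\,Y_{\alpha\beta}^*Z_{\alpha\beta}
\end{equation}
in terms of the eigenvalues of $\rho$ and $H$. This form is positive semidefinite and invariant under ${\cal U}_t$. With $\gamma=\gamma_\kk$ and $\psi$ running over $b$ and $b^\dagger$, the exact equation of motion is $[H,A_\kk]=(\cL A)_\kk+R[A]$, where
\begin{align}
\cL A&=[h,A]+J\gamma\sum_\psi\avs{[A,\psi^\dagger]}\,\psi,\\
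R[A]&=\frac J{\sqrt V}\sum_{x,y}e^{-i\kk\cdot x}w_{xy}\sum_\psi\left([A,\psi^\dagger]-\avs{[A,\psi^\dagger]}\right)_x\psi_y .
\end{align}

Let us first control the single-site flow $A_t=e^{i\cL t}A$. We say that $A$ has order $m$ if the norms $\|(n+1)^rA(n+1)^{-r-m}\|$ are finite for all real $r$. Operators of finite order include all polynomials in $a,a^\dagger$ and are closed under products and adjoints. The norms $\|(h+C)^r\varphi\|$ and $\|(n+1)^{2r}\varphi\|$ are equivalent, for positive integer $r$ by comparing leading terms and otherwise by interpolation and duality. Therefore $A^0_t=e^{iht}Ae^{-iht}$ has the order of $A$, with norms bounded uniformly in $t$. The flow is defined by
\begin{equation}\label{volterra}
A_t=A_t^0+iJ\gamma\sum_\psi\int_0^tds\,\avs{[A_s,\psi^\dagger]}\,\psi^0_{t-s}.
\end{equation}
This closes on the two functions $\avs{[A_t,\psi^\dagger]}$ as a linear Volterra equation with a continuous kernel, and so has a unique global solution. The single-site analogue of our form is
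\begin{equation}
(B,A)_\sigma\equiv\avs{[B^\dagger,\cL A]}=\avs{[B^\dagger,[h,A]]}-J\gamma\sum_\psi\avs{[B,\psi^\dagger]}^*\avs{[A,\psi^\dagger]}.
\end{equation}
Both this form and $\avs{[B^\dagger,A]}$ are Hermitian. It follows that $(B,\cL A)_\sigma=(\cL B,A)_\sigma$, so the flow conserves $(\cdot,\cdot)_\sigma$.

The form $(\cdot,\cdot)_\sigma$ is also positive semidefinite, by Thouless' stability argument \cite{thouless}. Indeed, take a Hermitian $A$ truncated to finitely many levels of $h$, and insert $\tau=e^{iuA}\sigma e^{-iuA}$ and $\zeta=\Tr\tau b$ in Eq.~(\ref{site}). At order $u^2$ this gives $\avs{[A,[h,A]]}\ge J\sum_\psi|\avs{[A,\psi^\dagger]}|^2$. The truncation can be removed because $\sigma$ has all moments, and positivity extends to non-Hermitian $A$ because the form is real on Hermitian operators. By the Schwarz inequality, $\partial_t\avs{[A_t,\psi^\dagger]}=-i(\psi,A_t)_\sigma$ is therefore bounded. Equation~(\ref{volterra}) now shows that $A_t$ has a fixed finite order, with each norm at most $C(1+|t|)^2$.

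The central dynamical estimate is that, for $A$ and $B$ of finite order,
\begin{equation}\label{cluster}
|\av{[(B_\kk)^\dagger,R[A]]}|+|(B_\kk,R[A])|+|(R[B],R[A])|\le C\delta,
\end{equation}
with $C$ bilinear in finitely many norms of $A$ and $B$. To prove it, call a single-site operator centered if its mean in $\sigma$ vanishes. Both $R[A]$ and $b^\dagger wb$ are sums over bonds, weighted by $w_{xy}$, of products of two centered operators. So is $[K,R[A]]$, because every commutator with $h$ is centered. Each quantity in Eq.~(\ref{cluster}) thus expands into nested commutators of one, two, or three bond terms and at most one site term $B_x^\dagger$.

Only connected clusters contribute, and they contain at most four sites. The sum over the position of the first bond cancels the prefactor $1/V$, and each further bond is summed with $\sum_yw_{xy}=1$. The total absolute weight of all clusters is therefore bounded. By Eqs.~(\ref{moments}) and (\ref{local}), we may replace $\rho$ by the product state at the cost $C\delta$. Clusters with a loop or a repeated bond have total weight at most $C/z\le C\delta$, since one of their bonds joins two sites that are already fixed. Every other cluster is a tree and has at least two leaves, of which at most one carries $B^\dagger$. On another leaf only a single centered operator acts. It factors out of the nested commutator, whose mean in the product state consequently vanishes. This proves Eq.~(\ref{cluster}). Its first term, together with Eq.~(\ref{local}) for $Y=[B^\dagger,\cL A]_x$, also gives
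\begin{equation}\label{isometry}
|(B_\kk,A_\kk)-(B,A)_\sigma|\le C\delta .
\end{equation}

Differentiating ${\cal U}_{t-s}(A_s)_\kk$ with respect to $s$ yields ${\cal U}_tA_\kk=(A_t)_\kk+i\int_0^tds\,{\cal U}_{t-s}R[A_s]$. We use this identity for $A$, move ${\cal U}_{t-s}$ to the other side of the form, and use it again for $B$:
\begin{equation}
(B_\kk,{\cal U}_tA_\kk)=(B_\kk,(A_t)_\kk)+i\int_0^t\!ds\,\big((B_{s-t})_\kk,R[A_s]\big)
+\int_0^t\!ds\int_0^{s-t}\!\!dr\,\big({\cal U}_{s-t-r}R[B_r],R[A_s]\big).
\end{equation}
In the last term the Schwarz inequality removes the exact evolution. By Eq.~(\ref{cluster}), both integrands are then at most $C\delta(1+|t|)^4$, and Eq.~(\ref{isometry}) leads to
\begin{equation}\label{deriv}
|(B_\kk,{\cal U}_tA_\kk)-(B,A_t)_\sigma|\le C\delta(1+|t|)^6 .
\end{equation}
One integration in time, with Eq.~(\ref{local}) for the initial value, establishes our main result. \emph{Let $T\ge0$, let Eq.~(\ref{margin}) hold with $\lambda>0$, and let $A,B$ be polynomials in $a,a^\dagger$. Then, for all volumes, wave vectors, and times,}
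\begin{equation}\label{main}
\left|\chi_{AB}(\kk,t)-\chi^\infty_{AB}(\gamma_\kk,t)\right|\le C\sqrt{\frac\epsilon\lambda}\,(1+|t|)^7,\qquad
\chi^\infty_{AB}(\gamma,t)=i\avs{[A_t,B^\dagger]}.
\end{equation}
The choice $A=B=a$ gives the Green's function, and $A=B=n$ gives the Bragg response. Lattice modulation corresponds to $A=B=h^0$ at $\kk=\bm0$, because the hopping energy is $H-\sum_xh^0_x$ and $H$ drops out of averaged commutators.

Applying $\int_0^\infty dt\,e^{i\omega t}$ with ${\rm Im}\,\omega>0$ to Eq.~(\ref{volterra}) identifies the limit as the RPA:
\begin{equation}\label{rpa}
\chi^\infty_{AB}(\gamma,\omega)=g_{AB}+J\gamma\sum_{\psi,\psi'}g_{A\psi}\,(1-J\gamma\,{\sf g})^{-1}_{\psi\psi'}\,g_{\psi'B},\qquad
g_{AB}(\omega)=\sum_{l\ne m}\frac{(p_l-p_m)A_{lm}(B^\dagger)_{ml}}{E_m-E_l-\omega}.
\end{equation}
Here $E_m$ and $p_m$ are the eigenvalues of $h$ and $\sigma$, and ${\sf g}$ is the $2\times2$ matrix $g_{\psi\psi'}$.

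It remains to verify Eq.~(\ref{margin}). If $\phi=0$ is the only minimizer at $j=0$ and has positive curvature, then $\lambda>0$ without any current. At $T=0$ this covers the interior of all Mott lobes, since $\Omega$ is then strictly convex in $|\phi|^2$ \cite{flpp}. For arbitrary parameters we write $J\phi+j=re^{i\theta}$, so that $J\Omega/2=G(r)-jr\cos\theta+j^2/2$ with $G$ independent of $j$. Let $r_0\ge0$ be the largest global minimizer of $G$. By analytic perturbation theory, $G(r)-G(r_0)$ starts with a positive multiple of some even power $(r-r_0)^{2m}$. On a fixed interval $[r_0,r_1]$ the derivatives $G'$ and $G''$ are thus comparable to $(r-r_0)^{2m-1}$ and $(r-r_0)^{2m-2}$. For small $j>0$ the equation $G'(r_j)=j$ has a solution in this interval, and $G''\ge cj$ on $[(r_0+r_j)/2,r_1]$. Taylor's formula then gives
\begin{equation}\label{radial}
G(r)-jr-[G(r_j)-jr_j]\ge cj(r-r_j)^2
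\end{equation}
on $[r_0,r_1]$. For $r<r_0$ the left side exceeds its value at $r_0$ by at least $j(r_0-r)$, and for $r>r_1$ we have $G(r)-G(r_0)\ge c(1+r^2)$. Hence Eq.~(\ref{radial}) holds for all $r\ge0$, and $J\Psi+j=r_j$. Adding the angular term $jr(1-\cos\theta)$ and using $J^2|\phi-\Psi|^2=(r-r_j)^2+2rr_j(1-\cos\theta)$, we obtain Eq.~(\ref{margin}) with $\lambda=cj$.

We may therefore switch off the current as $z$ grows, provided that $\epsilon/j\to0$. For example, $j=\sqrt\epsilon$ makes the error in Eq.~(\ref{main}) of order $\epsilon^{1/4}$ at every point of the phase diagram, including the phase boundary. Since Eq.~(\ref{volterra}) depends continuously on $J\Psi+j$, the limit is Eq.~(\ref{rpa}) at $j=0$ and $\Psi=r_0/J$. The consequences are of two kinds:

1. Static quantities are governed by $\Omega$. Equation~(\ref{static}) with $\lambda=0$ determines the free energy for all parameters, with or without a current. If $\nu$ and $M_p$ are read as site averages, its proof applies to any $z$-regular graph, which is the setting of Ref.~\cite{fpp2}. By Eq.~(\ref{local}), the order parameter $\av a$ and the density $\av n$ tend to $\Psi$ and $\avs n$ in the limit just described.

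2. The excitation spectra become sharp. The functions $(A_\kk,{\cal U}_tA_\kk)$ and $(A,A_t)_\sigma$ are positive definite in $t$. They are thus Fourier transforms of positive measures on the real axis, namely the frequency-weighted spectral functions. By Eq.~(\ref{deriv}), their weights in a smooth window of width $\Gamma\le1$ differ by at most $C\delta\,\Gamma^{-6}$. The bound $\pm(a+a^\dagger)\le2\sqrt{n+1}$ and the min-max principle give $E_m=Um(m-1)/2-\mu m+O(\sqrt m)$. The transition energies therefore do not accumulate, and Eq.~(\ref{rpa}) is meromorphic. At each $\gamma$ the limiting spectrum consequently consists of isolated undamped lines.

In the MI and normal phases $\Psi=0$, and the single-particle lines solve
\begin{equation}
1=J\gamma_\kk\sum_{m\ge0}\frac{(m+1)(p_m-p_{m+1})}{Um-\mu-\omega}.
\end{equation}
At $T=0$ only two terms remain. They yield the particle and hole dispersions of Refs.~\cite{sheshadri,grass}, which are thereby proved to be exact for $z\to\infty$.

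In the SF phase we take $j\to0$ with $\Psi>0$ and assume a positive radial curvature, $\Omega''(\Psi)>0$. At $T=0$ this always holds, because the ratio of the induced amplitude to $\phi$ has a strictly negative derivative (Lemma 11 of Ref.~\cite{flpp}). We write $a=(X+iP)/\sqrt2$ and choose real eigenvectors of $h$. For $A,B\in\{X,n\}$, second-order perturbation theory gives the isothermal single-site susceptibilities
\begin{equation}\label{iso}
g^T_{AB}=g_{AB}(0)+T^{-1}{\rm Cov}(A_{mm},B_{mm}),
\end{equation}
where the covariance refers to the weights $p_m$ and is absent at $T=0$. From $\Omega''(\Psi)=2J(1-Jg^T_{XX})$ we infer $Jg_{XX}(0)<1$. The identities $[h,n]=-i\sqrt2J\Psi P$ and $\avs{[n,[h,n]]}=2J\Psi^2$, inserted in the sum for $g$, give
\begin{equation}
g_{PP}=\frac1J+\frac{\omega^2g_{nn}}{2J^2\Psi^2},\qquad g_{XP}=-g_{PX}=\frac{i\omega\,g_{Xn}}{\sqrt2J\Psi}.
\end{equation}
Evaluating the determinant in the basis $X,P$, we find
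\begin{equation}\label{det}
\det(1-J\gamma\,{\sf g})=(1-J\gamma g_{XX})\Big[1-\gamma-\frac{\gamma\,\omega^2\kappa(\gamma,\omega)}{2J\Psi^2}\Big],\qquad
\kappa(\gamma,\omega)=g_{nn}+\frac{J\gamma\,g_{Xn}^2}{1-J\gamma g_{XX}}.
\end{equation}
The functions $g_{XX},g_{Xn},g_{nn}$ are analytic in $\omega^2$ near zero, and $\kappa\equiv\kappa(1,0)\ge g_{nn}(0)>0$. At $\omega=0$ the determinant vanishes only for $\gamma=1$, where it has a simple zero in $\omega^2$. By the implicit function theorem exactly one branch is gapless:
\begin{equation}\label{sound}
\omega^2=\frac{2J\Psi^2}{\kappa}(1-\gamma_\kk)+O\big((1-\gamma_\kk)^2\big).
\end{equation}
For nearest-neighbor hopping its sound velocity is $c_s=\Psi\sqrt{J/(D\kappa)}$, which at $T=0$ is the relation of Refs.~\cite{menotti,krutitsky}.

A gapped amplitude mode accompanies this branch. At $\kk=\bm0$, Eqs.~(\ref{rpa}) and (\ref{det}) give
\begin{equation}
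1+J\chi^\infty_{XX}(1,\omega)=\left[1-J\left(g_{XX}-g_{Xn}^2/g_{nn}\right)\right]^{-1}.
\end{equation}
This is regular at $\omega=0$, and $\chi^\infty_{XX}(1,0)>0$ unless the Schwarz inequality $g_{Xn}^2\le g_{XX}g_{nn}$ is saturated at $\omega=0$. Saturation would make the ground state of $h$ an eigenvector of $X-un$ for some real $u$. As $X$ has no eigenvectors, it would be a number state of the displaced mode $a-\xi$ with $\xi=1/(\sqrt2u)\ne0$. But $h$ contains exactly one term that raises this number by two, namely $U\xi^2(a^\dagger-\xi)^2/2$, so no such state is an eigenvector of $h$. The amplitude response thus has nonzero spectral weight, all of it at nonzero frequencies.

We can now settle the finite-temperature discrepancy between real and imaginary time for $z\to\infty$. Reference~\cite{grass} attributed it to the omission of the imaginary part of the time contour, which our exact Gibbs state includes in full. For the equilibrium order parameter this diagnosis is correct, since $\Psi$ minimizes the imaginary-time potential $\Omega$. In the excitations, however, a difference survives. Differentiating $\avs n$ along the branch $\Psi(\mu)$ gives the isothermal compressibility $\kappa_T$, which is $\kappa$ with $g(0)$ replaced by $g^T$. Both are maxima over real $y$ of $g_{nn}+2yg_{Xn}+y^2(g_{XX}-1/J)$. Inserting the maximizer for $\kappa$ and using Eq.~(\ref{iso}), we obtain for every $T>0$
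\begin{equation}
\kappa_T-\kappa\ge T^{-1}{\rm Var}(n_{mm}+yX_{mm})>0 .
\end{equation}
The variance is positive because $n_{mm}\to\infty$ while $X_{mm}^2\le2n_{mm}$. Sound is therefore strictly faster than the isothermal value $\Psi\sqrt{J/(D\kappa_T)}$. This is an instance of the known distinction between isolated and isothermal susceptibilities \cite{wilcox}: the populations $p_m$ do not follow the wave. Equation~(\ref{main}) shows that it is a property of the BH model itself when $z\to\infty$ is taken before $\omega\to0$, so no choice of contour removes it.

Several questions remain open. We have neither optimized the exponents in Eq.~(\ref{main}) nor evaluated its constant, so it gives no numerical error bar for the cubic lattice. In the SF phase the current vanishes only together with $1/z$, and we do not prove long-range order at fixed $z$. Finally, at finite $z$ collisions should broaden the lines and relax the populations at times beyond the range of Eq.~(\ref{main}). Describing this crossover would connect the collisionless sound (\ref{sound}) with two-fluid hydrodynamics.

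\end{document}
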